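\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\dU}{\mathbb{U}^{\mathrm{HS}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
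\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Remark}
\newcommand{\numero}{\medskip\refstepcounter{thm}\noindent{\bf \thethm\ }}

\title{Hasse--Schmidt modules versus $\DD$-modules:\\ Nakai's conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Nakai's conjecture, in every positive characteristic and every dimension, for $F$-pure varieties and for varieties with a finite log terminal cover. When the characteristic is large compared with the size of the equations, we prove that the differential operators of a normal $\QQ$-Gorenstein variety are generated by Hasse--Schmidt derivations exactly when its tangent sheaf is locally free. In that range the conjecture follows for all reduced local complete intersections and for normal $\QQ$-Gorenstein isolated singularities of dimension at least $3$.
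\bigskip

\noindent Keywords: Hasse--Schmidt derivation, differential operator, Nakai's conjecture, Frobenius splitting, Rees valuation.

\noindent {\sc MSC: 13N10, 13N15, 13A35, 14F10.}
\end{abstract}

\section*{Introduction}

Let $k$ be a perfect field, $A$ a reduced finitely generated $k$-algebra and $\DD_{A/k}$ its ring of differential operators. A {\em Hasse--Schmidt derivation} (HS-derivation) of $A$ is a family $\Phi=(\Phi_\alpha)_{\alpha\in\Delta}$ of $k$-linear maps $A\to A$, indexed by a downward closed set $\Delta\subset\N^r$, with
$$\Phi_0=\mathrm{Id},\qquad \Phi_\alpha(fg)=\sum_{\beta+\gamma=\alpha}\Phi_\beta(f)\Phi_\gamma(g).$$
From these objects Narv\'aez Macarro \cite{N-env} built an enveloping algebra $\dU_{A/k}$, whose modules are the {\em HS-modules}, together with a canonical map
$$\upsilon:\dU_{A/k}\longrightarrow\DD_{A/k}.$$
He asked when HS-module structures come from $\DD_{A/k}$-module structures. He proved that $\upsilon$ is an isomorphism if $A$ is {\em HS-smooth}, that is, if $\Der_k(A)$ is projective and every derivation extends to HS-derivations of arbitrary finite length. Smooth algebras have this property. We are interested in converses. We call $A$ {\em HS-generated} if $\upsilon$ is surjective, which means that the ring $\DD_{A/k}$ is generated by $A$ and the components of HS-derivations. No compatibility with the order filtration is required.
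\smallskip

In characteristic $0$, HS-modules are the same as integrable connections \cite{N-conn}, and $A$ is HS-generated exactly when $\DD_{A/k}$ is generated by $A$ and $\Der_k(A)$. Nakai's conjecture predicted that $A$ is then smooth (see \cite{MV}). Ishibashi \cite{Ish} and Traves \cite{Tr-thesis} extended it to characteristic $p>0$:\footnote{One may also state the conjecture using only HS-derivations of infinite length. That makes the hypothesis stronger, so our results cover that version too.}
\begin{center}
{\em an HS-generated algebra is smooth.}
\end{center}
The cases we know of in positive characteristic follow from the simplicity of $A$, or of its normalization, as a module over differential operators. They include the varieties with smooth normalization \cite{Tr-norm} and, by a theorem of Smith \cite{Smith}, the strongly $F$-regular ones. This method does not reach the cone over an ordinary elliptic curve.
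\smallskip

In characteristic $0$ Nakai's conjecture implies the Zariski--Lipman conjecture \cite{Becker}, which has recently been disproved: there is a singular normal surface with free tangent sheaf \cite{OA}. Two questions are left. For which singularities is Nakai's conjecture true? And is a locally free tangent sheaf the only way in which it can fail for a normal variety? Assuming from now on that $k$ has characteristic $p>0$, we obtain the following answers.
\begin{itemize}
\item[(I)] Nakai's conjecture holds if $\Spec A$ is the image of a finite surjective morphism from a normal scheme of klt type (see Theorem \ref{thm:klt}).
\item[(II)] Nakai's conjecture holds if $A$ is $F$-pure (see Theorem \ref{thm:Fpure}).
\item[(III)] For all $n,b$ there is a $p_0=p_0(n,b)$ with the following property. Assume that $p\geq p_0$ and that $A$ is defined by equations of degree $\leq b$ in $n$ variables. Assume also that $A$ is Gorenstein, or normal and $\QQ$-Gorenstein, or normal of dimension $\leq 3$. Then
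$$A\ \text{is HS-generated}\iff\Der_k(A)\ \text{is projective}\iff\upsilon\ \text{is an isomorphism}$$
(see Theorem \ref{thm:main}).
\item[(IV)] For $p\geq p_0(n,b)$, Nakai's conjecture holds for local complete intersections and for normal threefolds with isolated singularities. It also holds for normal $\QQ$-Gorenstein algebras which are quasi-homogeneous or smooth in codimension $2$ (see Corollary \ref{cor:main}).
\end{itemize}

All the proofs test the hypothesis on the {\em Cartier maps}, that is, the $A^q$-linear maps $A\to A^q\subset A$ with $q=p^e$. These are differential operators, and they correspond to anticanonical sections, as in the theory of Frobenius splitting \cite[\S1.3]{BK}. For (I) we measure them with Rees valuations, which refines the use of stable ideals in \cite{Tr-norm}. For (II) we let a Frobenius splitting act on the graded ring of a minimal stable ideal. For (III) we show that, in large characteristic, the operators produced by HS-derivations obey bounds inherited from characteristic $0$, and we compare these bounds with the symbol of a Cartier map. A related use of Cartier maps, as operators that do not lift to characteristic $0$, is due to Jeffries and Singh \cite{JS}.
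\smallskip

Some lower bound on $p$ is needed in (III) (see Remark \ref{nota:sharp}), but ours is not explicit. For normal varieties of dimension $\geq4$ which are not $\QQ$-Gorenstein, we only obtain a small modification with locally free tangent sheaf (see Proposition \ref{prop:small}). We make no claim about Nakai's conjecture in characteristic $0$.
\medskip

The paper has two sections. Section 1 fixes the notations and collects what we need on HS-derivations, Cartier maps and Rees valuations. Section 2 proves (I), then (II), and finally (III) and (IV).

\section{Notations and preliminaries}

\subsection{Notations}

\noindent $k$ is a perfect field of characteristic $p>0$, and $q=p^e$ with $e\geq1$.
\smallskip

\noindent $A$ is a reduced finitely generated $k$-algebra, and $X=\Spec A$.
\smallskip

\noindent $B^q$: the subring of $q$-th powers of a $k$-algebra $B$.
\smallskip

\noindent $\DD_{A/k}$: the ring of differential operators. It equals $\bigcup_q\End_{A^q}(A)$ \cite[Theorem 1.4.9]{Ye}.
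\smallskip

\noindent $\HH_{A/k}$: the image of $\upsilon$, Definition \ref{def:H}.
\smallskip

\noindent $J(B)$: an ideal defining the singular locus, Lemma \ref{lemma:J}.
\smallskip

\noindent $\CC_e(B)=\Hom_{B^q}(B,B^q)$: the Cartier maps of $B$.
\smallskip

\noindent $\LL_m(B)$, $[\psi]$, $\nu^{\log}$: see \ref{nume:symbol} and \ref{nume:log}.
\smallskip

\noindent $\Gamma_BM$: the divided power algebra of a $B$-module $M$, with divided powers $\gamma_m$.

\subsection{Hasse--Schmidt derivations}

Unless otherwise stated, HS-derivations are indexed by a finite set $\Delta\subset\N^r$. We put $\Lambda=k[s_1,\dots,s_r]/(s^\alpha,\ \alpha\notin\Delta)$, and $M_\Lambda=M\otimes_k\Lambda$ for any $k$-vector space $M$. We identify an HS-derivation $\Phi$ of a $k$-algebra $B$ with the $\Lambda$-algebra automorphism $\sum\Phi_\alpha s^\alpha$ of $B_\Lambda$. An {\em integral} of a derivation $\delta$ is an HS-derivation $\Psi=(\Psi_m)_{m\in\N}$ of infinite length with $\Psi_1=\delta$.

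\begin{defi}\label{def:H}
We denote by $\HH_{A/k}\subset\DD_{A/k}$ the subring generated by $A$ and the components of all HS-derivations of $A$. We say that $A$ is {\em HS-generated} if $\HH_{A/k}=\DD_{A/k}$.
\end{defi}

If $\Phi,\Phi'$ are HS-derivations, so is $(\Phi_\alpha\Phi'_\beta)_{(\alpha,\beta)}$. Together with the Leibniz rule, this shows that every $P\in\HH_{A/k}$ can be written as
\begin{equation}\label{eq:single}
P=\sum_{\alpha\in\Delta}a_\alpha\Phi_\alpha,\qquad a_\alpha\in A,
\end{equation}
for a single HS-derivation $\Phi$. If $A$ is HS-generated, so are its localizations $A[1/a]$ and $A\otimes_k\overline k$, because HS-derivations extend to these rings and differential operators commute with these base changes.

\numero\label{nume:facts} We will use three results of Narv\'aez Macarro.
\begin{enumerate}
\item[(i)] If $A$ is HS-smooth, for instance smooth, then $\upsilon$ is an isomorphism \cite[\S3]{N-env}.
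\item[(ii)] Let $B$ be a localization of a smooth algebra over a ring $S$. Let $\delta_1,\dots,\delta_d$ be a basis of $\Der_S(B)$, with integrals $\Psi^1,\dots,\Psi^d$. Then $\gr\DD_{B/S}=\Gamma_B\Der_S(B)$, and $\Psi^1_{\alpha_1}\cdots\Psi^d_{\alpha_d}$ has order $|\alpha|$ and symbol $\prod\gamma_{\alpha_i}(\delta_i)$ \cite[\S2]{N-div}. So these products, for $|\alpha|\leq m$, form a left $B$-basis of the operators of order $\leq m$.
\item[(iii)] For any integral $\Psi$ there are derivations $\varepsilon_j(\Psi)$ with $m\Psi_m=\sum_{j=1}^m\Psi_{m-j}\,\varepsilon_j(\Psi)$ \cite[\S1]{N-conn}. So, in characteristic $0$, $\Psi_m$ is a $\QQ$-linear combination of products of at most $m$ derivations.
\end{enumerate}

The next lemma is the multivariate form of \cite[Theorem 2.8]{FN}.

\begin{lemma}\label{lemma:generators}
Suppose that $\delta_1,\dots,\delta_r$ generate $\Der_k(A)$ and have integrals $\Psi^1,\dots,\Psi^r$. Then $\HH_{A/k}$ is the left $A$-span of the operators $\Psi_\beta:=\Psi^1_{\beta_1}\cdots\Psi^r_{\beta_r}$, $\beta\in\N^r$.
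\end{lemma}

\begin{proof}
We show by induction on $\sharp\Delta$ that each HS-derivation $\Phi$ has the form $f\mapsto\sum_\beta c^\beta\Psi_\beta(f)$, for some $c_1,\dots,c_r\in A_\Lambda$ without constant term. Any such expression is an HS-derivation. Let $\alpha\neq0$ be maximal in $\Delta$, and choose $c_j$ which work for $\Delta\setminus\{\alpha\}$. The two $\alpha$-components then differ by a derivation $\sum a_j\delta_j$. It suffices to replace $c_j$ by $c_j+a_js^\alpha$.
\end{proof}

\begin{lemma}\label{lemma:J}
Let $B$ be a reduced finitely generated $k$-algebra. Let $J(B)$ be the annihilator of the cokernel of $\Omega_{B/k}^*\otimes_B\Omega_{B/k}\to\End_B(\Omega_{B/k})$. Then $J(B)$ defines the singular locus, and it is preserved by the components of every HS-derivation of $B$.
\end{lemma}

\begin{proof}
The cokernel is supported where $\Omega_{B/k}$ is not locally free. This is the singular locus, since $B$ is reduced and $k$ is perfect. The same construction for the $\Lambda$-algebra $B_\Lambda$ gives $J(B)_\Lambda$, which is therefore invariant under all $\Lambda$-automorphisms.
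\end{proof}

\subsection{Cartier maps and their symbols}

In this section $K$ is a finitely generated extension of $k$ of transcendence degree $d$, and $\LL_m(K)=(\bigwedge^d\Der_k(K))^{\otimes m}$.

\numero\label{nume:symbol} The set $\CC_e(K)$ is a $K$-vector space of dimension $1$ under $(\psi u)(f)=\psi(uf)$. If $x_1,\dots,x_d$ is a $p$-basis, a generator is the map $\tau_x$ which extracts the coefficient of $(x_1\cdots x_d)^{q-1}$ in the monomial basis of $K$ over $K^q$. This map is the product of divided partial derivatives $\partial_1^{(q-1)}\cdots\partial_d^{(q-1)}$. So it has order $d(q-1)$ and symbol $\prod\gamma_{q-1}(\partial_i)$.

Under a change of the basis $\delta_1,\dots,\delta_d$ of $\Der_k(K)$, the product $\prod\gamma_{q-1}(\delta_i)$ is multiplied by the $(q-1)$-th power of the determinant. This is clear for diagonal matrices. For transvections it follows from $\gamma_j(\delta)\gamma_{q-1}(\delta)=0$ for $0<j<q$. Hence there is a $K$-linear isomorphism $\psi\mapsto[\psi]$ from $\CC_e(K)$ to $\LL_{q-1}(K)$ such that, in every basis,
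\begin{equation}\label{eq:symbol}
[\psi]=h\,(\delta_1\wedge\dots\wedge\delta_d)^{q-1}\iff\psi\ \text{has symbol}\ h\prod_i\gamma_{q-1}(\delta_i).
\end{equation}

\numero\label{nume:log} Let $\nu$ be a {\em divisorial valuation} of $K$, that is, the order of vanishing along a prime divisor on a normal model. Its ring $R$ has a $p$-basis $x_1,\dots,x_d$ in which $x_1$ is a uniformizer and $x_2,\dots,x_d$ are units. We set
$$\nu^{\log}(\sigma)=\nu(h)\qquad\text{for}\quad\sigma=h\,(x_1\partial_1\wedge\partial_2\wedge\dots\wedge\partial_d)^m\in\LL_m(K).$$
This is the order of vanishing of $\sigma$ minus $m$, and it is additive on products. If $\psi\neq0$ and $\sigma=[\psi]$, then $\psi(f)=\tau_x(hx_1^{q-1}f)$. We draw two consequences.
\begin{enumerate}
\item[(i)] There is an $f\in K^\times$ with $\nu(\psi(f))-\nu(f)=\nu^{\log}([\psi])$, namely $f=h^{-1}(x_2\cdots x_d)^{q-1}$.
\item[(ii)] If $\psi(1)=1$, then $\nu^{\log}([\psi])\leq0$. Otherwise $\psi(1)$ would lie in $x_1^qR$.
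\end{enumerate}
For a normal finitely generated $k$-algebra $B$ with fraction field $K$, let $\LL_m(B)\subset\LL_m(K)$ be the module of sections which are regular at all height one primes of $B$. It is the $m$-th reflexive power of the anticanonical module. Since $\tau_x$ generates $\CC_e(R)$, the map $\psi\mapsto[\psi]$ identifies $\CC_e(B)$ with $\LL_{q-1}(B)$. The ring $B$ is {\em $\QQ$-Gorenstein} if $\LL_m(B)$ is invertible for some $m\geq1$.

A non-zero submodule $M\subset\LL_m(B)$ is isomorphic to an ideal, so it has a normalized blow-up $Y\to\Spec B$. The sheaf $M\OO_Y$ is invertible and ample. We write $\nu^{\log}(M)$ for the minimum of $\nu^{\log}$ on $M$.

\begin{lemma}\label{lemma:pole}
With these notations, let $E\subset Y$ be an exceptional prime divisor, with valuation $\nu$. For every large $j$ there is a $\sigma\in\LL_{mj}(B)$ with $\nu^{\log}(\sigma)=j\,\nu^{\log}(M)-1$.
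\end{lemma}

\begin{proof}
For large $j$ the sheaf $(M\OO_Y)^j\otimes\OO_Y(E)$ is globally generated. Take a section $\sigma$ which generates it at the generic point of $E$. The height one primes of $B$ correspond to prime divisors of $Y$ other than $E$, so $\sigma$ is regular at them.
\end{proof}

\subsection{Rees valuations}

\numero\label{nume:Rees} Let $I$ be a non-zero proper ideal of an excellent domain $C$. Its {\em Rees valuations} $\nu_1,\dots,\nu_t$ are the valuations of the prime divisors lying over $V(I)$ in the normalized blow-up of $I$. Put $\widetilde\nu_i=\nu_i/\nu_i(I)$. We recall the following from \cite[Chapters 9 and 10]{HuSw}.
\begin{enumerate}
\item[(i)] The integral closure of $I^m$ is $\overline{I^m}=\{f\in C\mid\widetilde\nu_i(f)\geq m\ \text{for all}\ i\}$.
\item[(ii)] No $\nu_i$ can be omitted in (i). Hence for each $i$ there is a non-zero $g\in C$ with $\widetilde\nu_i(g)<\widetilde\nu_j(g)$ for all $j\neq i$.
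\item[(iii)] There is an $l_0$ with $\overline{I^{m+l_0}}\subset I^m$ for all $m$.
\end{enumerate}

\section{Main results}

\subsection{Stable ideals and log terminal covers}

Let $L$ be a field which is an $A$-algebra, and suppose that $A\otimes_{A^q}L^q\to L$ is bijective for all $q$. The basic example is $L=A_\fq$ for a minimal prime $\fq$. Every $P\in\End_{A^q}(A)$ has a unique $L^q$-linear extension to $L$. Thus $\DD_{A/k}$ acts on $L$, and HS-derivations of $A$ extend to HS-derivations of $L$.

\begin{defi}
A subset of such a field $L$ is {\em stable} if $\HH_{A/k}$ maps it into itself. An {\em admissible ring} is an excellent stable subring of $L$ with fraction field $L$.
\end{defi}

For example, $A/\fq\subset A_\fq$ is admissible. Localizations of admissible rings are admissible, since denominators can be taken to be $q$-th powers. By (\ref{eq:single}) and the Leibniz rule, products of stable ideals of an admissible ring $C$ are stable. For the same reason, and by Lemma \ref{lemma:J}, the ideal $J(A)C$ is stable.

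\begin{prop}\label{prop:bounded}
Let $C\subset L$ be admissible, and let $\nu$ be a Rees valuation of a stable ideal $I$ of $C$. There is a constant $l$ such that
\begin{equation}\label{eq:bounded}
\nu(P(f))\geq\nu(f)-l\qquad\text{for all}\ P\in\HH_{A/k},\ f\in L.
\end{equation}
\end{prop}

\begin{proof}
We use the notations of \ref{nume:Rees}, with $\nu=\nu_1$. Suppose that $P$ is $L^q$-linear and $f\neq0$. Multiplying $f$ by a non-zero $q$-th power does not change $\nu(P(f))-\nu(f)$. So we may assume that $f\in C$ and, by \ref{nume:Rees}(ii), that $\widetilde\nu_1(f)\leq\widetilde\nu_j(f)$ for all $j$. Let $m$ be the integer part of $\widetilde\nu_1(f)$. Then $f$ belongs to the stable ideal $I^{m-l_0}$, understood as $C$ if $m\leq l_0$. Hence $\widetilde\nu_1(P(f))\geq m-l_0>\widetilde\nu_1(f)-l_0-1$.
\end{proof}

\begin{prop}\label{prop:nonneg}
Assume that $A$ is HS-generated. Let $\fq$ be a minimal prime, $A_0=A/\fq$ and $K=A_\fq$. Let $\nu$ be a divisorial valuation of $K$ satisfying (\ref{eq:bounded}) for some $l$. Let $B\supset A_0$ be a normal domain, finite over $A_0$, and let $w$ be a divisorial valuation of its fraction field $K'$ lying over $\nu$. Then
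$$w^{\log}(\sigma)\geq0\qquad\text{for all}\ m\geq1\ \text{and all}\ \sigma\in\LL_m(B).$$
\end{prop}

\begin{proof}
Let $w_1,\dots,w_t$ be the extensions of $\nu$ to $K'$, with $w_1$ proportional to $w$, and put $\|g\|=\min_jw_j(g)$. Choose a $K$-basis $b_i\in B$ of $K'$, with coordinate forms $\lambda_i$. The integral closure in $K'$ of the valuation ring of $\nu$ is a finite module over that ring. Therefore $\|g\|-\min_i\nu(\lambda_i(g))$ is bounded on $K'\setminus\{0\}$.

Choose a non-zero $c\in A_0$ with $c\lambda_i(B)\subset A_0$ for all $i$. Choose also $c'\in A\setminus\fq$ with $c'\fq=0$, so that multiplication by $c'$ maps $A_0$ to $A$. For every $e$ and every $\psi\in\CC_e(B)$, the maps
$$f\longmapsto c'c\,\lambda_i(\psi(b_jf))$$
are $A^q$-linear endomorphisms of $A$. So they lie in $\DD_{A/k}=\HH_{A/k}$. By (\ref{eq:bounded}) there is an $l'$, independent of $e$ and $\psi$, with $\|\psi(g)\|\geq\|g\|-l'$ for all $g\in K'$. By weak approximation, we can multiply any $g\neq0$ by a $q$-th power so as to have $\|g\|=w_1(g)$. It follows that $w_1(\psi(g))\geq w_1(g)-l'$ for all $g$.

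By \ref{nume:log}(i), $w^{\log}$ is then bounded below on $\LL_{q-1}(B)$, uniformly in $q$. Fix a non-zero $\sigma_1\in\LL_1(B)$ and write $q-1=mj+i$ with $0\leq i<m$. Applying the bound to $\sigma^j\sigma_1^i$ and letting $q\to\infty$ gives $w^{\log}(\sigma)\geq0$.
\end{proof}

A normal variety $Y$ is {\em of klt type} if there is an effective $\QQ$-divisor $\Theta$ such that $K_Y+\Theta$ is $\QQ$-Cartier and every divisorial valuation centered on $Y$ has positive log discrepancy for $(Y,\Theta)$.

\begin{thm}\label{thm:klt}
Suppose that there is a finite surjective morphism $Y\to X$, possibly inseparable, where $Y$ is a disjoint union of normal varieties of klt type. If $A$ is HS-generated, then $A$ is smooth.
\end{thm}

\begin{proof}
Otherwise, let $\Spec A_0$ be an irreducible component of $X$ which meets the singular locus, and let $\Spec B$ be a component of $Y$ mapping onto it. The stable ideal $J(A)A_0$ is non-zero and proper. Let $\nu$ be one of its Rees valuations, and let $w$ lie over $\nu$. Then $w$ is centered on $\Spec B$, with log discrepancy $a>0$. Take $m$ such that $m(K_Y+\Theta)$ is Cartier. Take a section $\sigma\in\LL_m(B)$ of $\OO_Y(-m(K_Y+\Theta))$ which generates this sheaf at the center of $w$. By the definition of the log discrepancy, $w^{\log}(\sigma)=-ma<0$. This contradicts Propositions \ref{prop:bounded} and \ref{prop:nonneg}.
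\end{proof}

The following consequence can also be deduced from \cite{Tr-norm}.

\begin{cor}\label{cor:R1}
An HS-generated algebra is smooth in codimension $1$. If it is Cohen--Macaulay, it is normal.
\end{cor}

\begin{proof}
The normalization of $X$ is smooth over a neighborhood of any point of codimension $1$. Apply Theorem \ref{thm:klt} there, and then Serre's criterion.
\end{proof}

\subsection{HS-generation versus smoothness for $F$-pure algebras}

The algebra $A$ is {\em $F$-pure} if there is a $\phi\in\CC_1(A)$ with $\phi(1)=1$. Iterating $\phi$ gives maps $\phi_e\in\CC_e(A)$ with $\phi_e(1)=1$ and $\phi_1=\phi$. For such algebras the inequality of Proposition \ref{prop:nonneg} does not in general give a contradiction. We will get one from the following statement on graded rings.

\numero\label{nume:graded} Consider these data.
\begin{itemize}
\item[-)] A separably closed field $\kappa\supset k$ with $[\kappa:\kappa^p]<\infty$.
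\item[-)] A reduced, finitely generated, $\N$-graded $\kappa$-algebra $F$ with $F_0=\kappa$.
\item[-)] A non-zero subspace $W\subset F_N$, with $N\geq1$. We denote by $W_m$ the span of the products of $m$ elements of $W$.
\item[-)] For each $e$, a degree preserving $F^q$-linear map $\pi_e:F\to F^q\subset F$ with $\pi_e(1)=1$. We put $V=\{f\in F\mid\pi_1(\kappa f)=0\}$.
\item[-)] A set $\mathcal S$ of HS-derivations of the $k$-algebra $F$, whose components preserve the degree, $V$ and $W$. They need not be $\kappa$-linear.
\end{itemize}

\begin{prop}\label{prop:graded}
In the situation of \ref{nume:graded}, assume that:
\begin{enumerate}
\item[(a)] $W$ is not the direct sum of two non-zero $\kappa$-subspaces preserved by $\mathcal S$.
\item[(b)] Each $\pi_e$ is a left $\kappa$-linear combination of the components of some $\Phi\in\mathcal S$.
\end{enumerate}
Then $\dim_\kappa W_q\leq\dim_\kappa F_N$ for all $q$. In particular, $\kappa[W]$ has Krull dimension at most $1$.
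\end{prop}

\begin{proof}
{\em Step 1: making the $\pi_e$ linear over $\kappa$.} The $\kappa^q$-bilinear form $\pi_e(aa')$ on $\kappa$ is non-degenerate. Choose dual bases $z_i,z_i^*$ for it and put
$$\Pi_e(f)=\sum_iz_i\,\pi_e(z_i^*f).$$
This map is $F^q$-linear and is the identity on $\kappa$. It is $\kappa$-linear, because $\sum z_i\otimes z_i^*a=\sum az_i\otimes z_i^*$ in $\kappa\otimes_{\kappa^q}\kappa$ for all $a\in\kappa$. So $\Pi_e$ is a projector onto $\kappa F^q$. For $g_i\in F^q$ we have $\pi_e(z_j^*\sum z_ig_i)=g_j$. Hence $\kappa F^q=\kappa\otimes_{\kappa^q}F^q$ and $\ker\Pi_1=V$, so that
\begin{equation}\label{eq:decomp}
F=(\kappa\otimes_{\kappa^p}F^p)\oplus V.
\end{equation}

{\em Step 2: a diagonalizable group.} Let $G$ be the affine algebraic $\kappa$-group scheme of graded algebra automorphisms of $F$ preserving $V$ and $W$. We claim that $G_{\overline\kappa}$ has no subgroup isomorphic to $\alpha_p$. Such a subgroup would give a non-zero $\overline\kappa$-derivation $\delta$ of $\overline F=\overline\kappa\otimes_\kappa F$, with $\delta^p=0$, which preserves $\overline V=\overline\kappa\otimes_\kappa V$. By (\ref{eq:decomp}), $\delta(\overline F)\subset\overline V$. Choose $f$ such that $g=\delta(f)\neq0$ and $\delta(g)=0$. Then $g^p=\delta(fg^{p-1})\in\overline V$. On the other hand, write $g=\sum c_i\otimes f_i$ with the $f_i$ linearly independent over $\kappa$. As $F$ is reduced, the $f_i^p$ are linearly independent over $\kappa^p$. So $g^p=\sum c_i^p\otimes f_i^p$ is a non-zero element of $\overline\kappa\otimes_{\kappa^p}F^p$, which contradicts (\ref{eq:decomp}).

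Over an algebraically closed field, a connected affine algebraic group scheme with no subgroup $\alpha_p$ is diagonalizable \cite[IV, \S3, 3.7]{DG}. So the identity component $G^0$ is of multiplicative type. It is diagonalizable, since $\kappa$ is separably closed.
\medskip

{\em Step 3: $G^0$ acts on $W$ by scalars.} Let $\Phi\in\mathcal S$. The ring $R=\kappa_\Lambda$ is local Artinian, and it receives two maps from $\kappa$: the inclusion $\iota$ and $\varphi=\Phi|_\kappa$. The HS-derivation $\Phi$ defines an isomorphism of base changes
\begin{equation}\label{eq:iso}
\varphi^*(F,V,W)\xrightarrow{\ \sim\ }\iota^*(F,V,W)
\end{equation}
over $R$, which is the identity on the closed fiber. It induces an isomorphism $\varphi^*G^0\simeq\iota^*G^0$ of diagonalizable groups over $R$. This isomorphism is the identity on characters, because it is so on the closed fiber. Hence $\Phi$ preserves each weight space of $G^0$ in $W$. By (a), $G^0$ acts on $W$ through a single character $\chi$.
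\medskip

{\em Step 4: the action of $\Phi$ on $W$.} Let $R'\subset R$ be the subring generated by $\iota(\kappa)$ and $\varphi(\kappa)$. It is local Artinian, and its maximal ideal $\fn$ is spanned over $\kappa$ by the elements $\varphi(a)-a$, $a\in\kappa$. The isomorphisms between the two base changes of $(F,V,W)$ to $R'$ form an affine $R'$-scheme with closed fiber $G$. Let $\Spec T$ be its connected component with closed fiber $G^0$.

The group $G^0$ acts on $\Spec T$ by composition on the side of $\iota$. So the $R'$-algebra $T$ is graded by the characters of $G^0$, and $T/\fn T$ is the coordinate ring of $G^0$ with its usual grading. The part $T_0$ of degree zero thus satisfies $T_0/\fn T_0=\kappa$. Since $\fn$ is nilpotent, $R'\to T_0$ is surjective.

Fix a basis of $W$, and let $(t_{ij})$ be the matrix of the universal isomorphism on $W$. All the $t_{ij}\in T$ have the same degree $\chi$. The entry $t_{11}$ is a unit, because it is a unit modulo $\fn$. So $t_{ij}/t_{11}\in T_0$. We now evaluate at the $R$-point (\ref{eq:iso}). The matrix of $\Phi$ on $W$ is then a unit $\mu\in R$ times a matrix with entries in $R'$, congruent to the identity modulo $\fn$. Consequently,
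\begin{equation}\label{eq:mu}
\Phi(f)\in\mu^m(f+\fn W_m)\qquad\text{for all}\ f\in W_m.
\end{equation}

{\em Step 5: conclusion.} Fix $e$ and take $\Phi$ as in (b). By the Leibniz rule, $\Pi_e$ is also a left $\kappa$-linear combination of the $\Phi_\alpha$. In other words, $\Pi_e(f)=\ell(\Phi(f))$ for a $\kappa$-linear form $\ell:R\to\kappa$, which we extend to a map $F_\Lambda=R\otimes_\kappa F\to F$. For $a\in\kappa$ we have
$$\ell\big((\varphi(a)-a)\Phi(f)\big)=\Pi_e(af)-a\Pi_e(f)=0.$$
So $\ell(\fn\Phi(f))=0$ for all $f\in F$. Take a non-zero $f\in W_q$, and apply a linear form on $W_q$ with value $1$ at $f$. By (\ref{eq:mu}) we obtain $\ell(\fn\mu^qv)=0$ for some $v\in1+\fn$, that is, $\ell(\mu^q\fn)=0$.

Now (\ref{eq:mu}) shows that $\Pi_e$ acts on $W_q$ as the scalar $\ell(\mu^q)$. This scalar is $1$, since $\Pi_e(w^q)=w^q$ for $w\in W$. Therefore $W_q$ lies in the part of degree $qN$ of $\kappa F^q$. That part is spanned by the $q$-th powers of a basis of $F_N$.
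\end{proof}

\begin{lemma}\label{lemma:exact}
Assume that $A$ is $F$-pure and HS-generated, and let $C\subset L$ be admissible.
\begin{enumerate}
\item[(1)] Proposition \ref{prop:bounded} holds with $l=0$.
\item[(2)] If $C$ is finitely generated over $k$, its normalization is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P\in\End_{A^{q'}}(A)$. The map $P'(f)=P(\phi_e(f)^{1/q})^q$ is $A^{qq'}$-linear, so it lies in $\HH_{A/k}$. The identity $P'(f^q)=P(f)^q$ holds for $f\in A$. It then holds for $f\in L$, since $A$ spans $L$ over $L^{q'}$. Applying (\ref{eq:bounded}) to $P'$ and $f^q$ gives $\nu(P(f))\geq\nu(f)-l/q$, and $q$ is arbitrary.

(2) The normalization is the intersection of its local rings at height one primes. If such a prime contains $J(C)$, it defines a Rees valuation of this stable ideal, and its local ring is stable by (1). Otherwise its local ring is a localization of $C$.
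\end{proof}

\begin{thm}\label{thm:Fpure}
If $A$ is $F$-pure and HS-generated, then $A$ is smooth.
\end{thm}

\begin{proof}
Suppose that $A$ is singular, and put $J=J(A)$. Choose an irreducible component of $X$ which meets $V(J)$. Let $K$ be its function field and $A_1\subset K$ the normalization of its coordinate ring. The ring $A_1$ is admissible by Lemma \ref{lemma:exact}. Since $\phi\in\HH_{A/k}$, we have $\phi\in\CC_1(A_1)$.
\medskip

{\em Step 1: a model on which $\phi$ is invariant up to units.} Put
$$M=\{u\in K\mid\phi u\in\CC_1(A_1)\},$$
so that $1\in M$ and $\LL_{p-1}(A_1)=M[\phi]$. An HS-derivation $\Phi$ of $A$ is an automorphism of $K_\Lambda$ preserving $(K^p)_\Lambda$ and $(A_1)_\Lambda$. So conjugation by $\Phi$ preserves $\CC_1(A_1)_\Lambda=\phi M_\Lambda$. Applying this to $\phi$, and to $\phi u$ for $u\in M$, we get
\begin{equation}\label{eq:conj}
\Phi\,\phi\,\Phi^{-1}=\phi\,u_\Phi,\qquad u_\Phi\in M_\Lambda,\qquad u_\Phi\,\Phi(M)\subset M_\Lambda.
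\end{equation}
The constant term of $u_\Phi$ is $1$, so $u_\Phi$ is a unit of $A_1[M]_\Lambda$. Hence $A_1[M]$ is admissible, and so is its normalization $A_2$. The scheme $\Spec A_2$ is an open subset of the normalized blow-up of $\LL_{p-1}(A_1)$.

Let $\nu$ be a divisorial valuation of $K$ satisfying (\ref{eq:bounded}). By Proposition \ref{prop:nonneg} and \ref{nume:log}(ii),
\begin{equation}\label{eq:zero}
\nu^{\log}\geq0\ \text{on every}\ \LL_m(A_1),\qquad\nu^{\log}(\LL_{p-1}(A_1))=\nu^{\log}([\phi])=0.
\end{equation}
In particular $\nu\geq0$ on $M$, and hence on $A_2$. Taking for $\nu$ a Rees valuation of $JA_1$, we see that $JA_2\neq A_2$. Let $B$ be the localization of $A_2$ at a minimal prime of $JA_2$.

We claim that $\dim B\geq2$. Otherwise $B$ is the ring of a Rees valuation $\nu$ of the stable ideal $JA_2$, and (\ref{eq:zero}) holds for $\nu$. If $\nu$ comes from a height one prime of $A_1$, then $\nu^{\log}(\LL_1(A_1))=-1$, contrary to (\ref{eq:zero}). If $\nu$ is exceptional over $A_1$, then Lemma \ref{lemma:pole} contradicts (\ref{eq:zero}). This proves the claim.

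The blow-up is an isomorphism over the smooth locus of $X$. So the local rings of $B$ at non-maximal primes are local rings of $X$ at smooth points.
\medskip

{\em Step 2: a minimal stable ideal.} Let $(C,\fm,\kappa)$ be the completion of the strict henselization of $B$. It is a normal complete local domain of dimension $\geq2$. Its residue field is separably closed, and $[\kappa:\kappa^p]<\infty$. We have $C=B\otimes_{B^q}C^q$ for all $q$, since this holds for \'etale extensions and for completions of $F$-finite local rings. So $C$ is admissible. The stable ideal $JC$ is $\fm$-primary. Lemma \ref{lemma:exact}(1), applied to one of its Rees valuations, shows that $\fm$ is stable.

Every non-zero stable ideal $I\subset C$ contains a power of $\fm$. To see this, let $\fP\neq\fm$ be a prime. It lies over a smooth point $\fp$ of $X$, and a basis of $A_\fp$ over $A_\fp^q$ is a basis of $C_\fP$ over $C_\fP^q$. Take a non-zero $f\in I$, and $q$ so large that $f$ is not in the $q$-th power of the ideal $\fP C_\fP$. Then some coordinate of $f$ in this basis is a unit. Up to a unit of $A_\fp^q$, the corresponding coordinate form belongs to $\CC_e(A)\subset\HH_{A/k}$. Hence $I\not\subset\fP$.

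Consider now the stable ideals which are contained in $\fm$ but not in $\fm^2$. By Chevalley's lemma, a descending sequence of them has non-zero intersection. This intersection is stable, so it contains a power of $\fm$, and the sequence is stationary. Let $I$ be a minimal such ideal. It is $\fm$-primary, and it is not the sum of two strictly smaller stable ideals.
\medskip

{\em Step 3: the graded ring.} Let $\nu_i$ be the Rees valuations of $I$, and $N$ a common multiple of the $\nu_i(I)$. Put
$$\omega(f)=\min_i\frac{N\nu_i(f)}{\nu_i(I)},\qquad C_{\geq m}=\{f\in C\mid\omega(f)\geq m\},\qquad F=\bigoplus_{m\geq0}C_{\geq m}/C_{\geq m+1},$$
and let $W\subset F_N$ be the image of $I$. We have $F_0=\kappa$, and $F$ is reduced because $\omega(f^j)=j\omega(f)$. By \ref{nume:Rees}(i), the ring $\bigoplus_{m\in\ZZ}C_{\geq m}t^m$ is integral and birational over the excellent domain $C[It^N,t^{-1}]$, hence finite over it. So $F$ is finite over $\kappa[W]$. By \ref{nume:Rees}(i) and (iii), $\kappa[W]$ is the quotient of the fiber cone $\bigoplus I^m/\fm I^m$ by a nilpotent ideal. As $I$ is $\fm$-primary,
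\begin{equation}\label{eq:dim}
\dim\kappa[W]=\dim C\geq2.
\end{equation}

By Lemma \ref{lemma:exact}(1) the ideals $C_{\geq m}$ are stable. So $\HH_{A/k}$ acts on $F$, preserving the degree and $W$, and $A$ acts through $\kappa$. Let $\mathcal S$ be the set of HS-derivations of $F$ induced by those of $A$. Let $\pi_e$ be the map induced by $\phi_e:C\to C^q$. It is $F^q$-linear, takes values in $F^q$, and fixes $1$. By (\ref{eq:conj}), $\Phi\pi_1\Phi^{-1}=\pi_1\overline u_\Phi$, where $\overline u_\Phi$ is a unit of $\kappa_\Lambda$. Since $\Phi(\kappa_\Lambda)=\kappa_\Lambda$, it follows that $\Phi(V_\Lambda)=V_\Lambda$. We are therefore in the situation of \ref{nume:graded}.

Condition (a) of Proposition \ref{prop:graded} holds: the preimages in $I$ of two such summands would be strictly smaller stable ideals with sum $I$. Condition (b) follows from (\ref{eq:single}) applied to $\phi_e$. So $\dim\kappa[W]\leq1$, which contradicts (\ref{eq:dim}).
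\end{proof}

Together with \ref{nume:facts}(i), the two theorems give the following.

\begin{cor}
Suppose that $A$ is $F$-pure, or that $X$ has a finite cover as in Theorem \ref{thm:klt}. Then $A$ is smooth if and only if it is HS-smooth, if and only if $\upsilon$ is an isomorphism, if and only if $\upsilon$ is surjective.
\end{cor}

\subsection{HS-generation versus projectivity of the module of derivations}

We say that $A$ has {\em type $(n,b)$} if it is the quotient of $k[x_1,\dots,x_n]$ by an ideal generated by polynomials of degree $\leq b$.

For a minimal prime $\fq$, with $K=A_\fq$ of transcendence degree $d$, let $\mathsf N\subset\LL_1(K)$ be the $A$-span of the products $\delta_1\wedge\dots\wedge\delta_d$ with $\delta_i\in\Der_k(A)$. We want to bound the symbols of the elements of $\HH_{A/k}$ in terms of derivations. The difficulty is that the terms of highest order in (\ref{eq:single}) may cancel.

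\begin{prop}\label{prop:uniform}
There is a $p_0=p_0(n,b)$ such that, for $p\geq p_0$, every reduced $k$-algebra $A$ of type $(n,b)$ has the following properties.
\begin{enumerate}
\item[(1)] Every derivation of $A$ has an integral.
\item[(2)] Let $K=A_\fq$ be as above, and let $R$ be a valuation ring of $K$ containing $A/\fq$. If $\psi\in\CC_e(K)$ is induced by an element of $\HH_{A/k}$, then $[\psi]\in R\,\mathsf N^{q-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The algebras of type $(n,b)$ are the fibers $\bA\otimes_Sk$ of a single finitely generated algebra $\bA$ over a finitely generated ring $S$: take $\binom{n+b}{n}$ equations with indeterminate coefficients. By Noetherian induction on $\Spec S$, we may assume that $S$ is a domain, and we may invert finitely many non-zero elements of $S$. If $S$ has positive characteristic, only one prime has to be excluded. So suppose that the fraction field $Q$ of $S$ has characteristic $0$.

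By generic freeness we may assume that $\bA$ and the cokernel of the Jacobian matrix are flat over $S$. Then $\Der_S(\bA)$, which is the kernel of that matrix, commutes with base change. Fix generators $\delta_1,\dots,\delta_r$ of it.
\medskip

First, we construct integrals over $S$. The ring $\bA_Q[s]$ is excellent, so $\bA_Q[s]\to\bA_Q[[s]]$ is a regular map. By Popescu's theorem it is a filtered colimit of smooth maps \cite[Tags 0AH2 and 07GC]{Stacks}. Thus $\exp(s\delta_j):\bA_Q\to\bA_Q[[s]]$ factors through a smooth $\bA_Q[s]$-algebra. After shrinking $\Spec S$ we obtain a smooth $\bA[s]$-algebra $\mathbf B$ and maps
$$\bA\longrightarrow\mathbf B\longrightarrow\bA[s]/(s^2)$$
with composition $\mathrm{Id}+s\delta_j$. The first is a map of $S$-algebras and the second a map of $\bA[s]$-algebras. By smoothness, the second lifts to $\bA[[s]]$. This gives an integral $\Psi^j$ of $\delta_j$ over $S$. Since the derivations which have an integral form a submodule, (1) follows.
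\medskip

Second, we compare the operators $\Psi_\beta=\Psi^1_{\beta_1}\cdots\Psi^r_{\beta_r}$ with one another. For $I\subset\{1,\dots,r\}$, let $U_I\subset\Spec\bA$ be the open set where $\bA$ is smooth over $S$ and $(\delta_i)_{i\in I}$ is a basis of the derivations. After shrinking $\Spec S$, we can choose $m_I\in\bA$ such that $\Spec\bA[1/m_I]$ is contained in $U_I$ and is dense in every fiber of $U_I$ \cite[9.5.3]{EGA}. We view $\N^I$ as a subset of $\N^r$. By \ref{nume:facts}(ii) there are unique finite expansions
\begin{equation}\label{eq:expansion}
\delta_j=\sum_{i\in I}g_{ji}\delta_i,\qquad\Psi_\beta=\sum_{\alpha\in\N^I}c_{\beta\alpha}\Psi_\alpha,\qquad g_{ji},\,c_{\beta\alpha}\in\bA[1/m_I].
\end{equation}
Let $\bA_I\subset\bA[1/m_I]$ be the $\bA$-subalgebra generated by the $g_{ji}$. We shrink $\Spec S$ a last time, so that the finitely many algebras $\bA_I/m_I\bA_I$ are flat over $S$. We claim that all the $c_{\beta\alpha}$ lie in $\bA_I$.

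The module $\bigoplus_{i\in I}\bA_I\delta_i$ contains the image of $\Der_S(\bA)$, and in particular all the brackets $[\delta_l,\delta_j]$. The identity
$$\sum_{i\in I}\delta_l(g_{ji})\delta_i=[\delta_l,\delta_j]-\sum_{i\in I}g_{ji}[\delta_l,\delta_i]$$
then shows that every $\delta_l$ preserves $\bA_I$. Let $E_m$ be the left $(\bA_I)_Q$-span of the ordered monomials $\delta^\alpha$, with $\alpha\in\N^I$ and $|\alpha|\leq m$. By reordering, any product of at most $m$ derivations of $\bA_Q$ lies in $E_m$. So $\Psi_\beta\in E_{|\beta|}$ by \ref{nume:facts}(iii). For $\alpha\in\N^I$, the operators $\Psi_\alpha$ and $\delta^\alpha/\alpha!$ have the same symbol. Hence the $\Psi_\alpha$ with $\alpha\in\N^I$, $|\alpha|\leq m$, are also a basis of $E_m$, and $c_{\beta\alpha}\in(\bA_I)_Q$.

Now $\bA[1/m_I]/\bA_I$ has an increasing exhaustive filtration with quotients isomorphic to $\bA_I/m_I\bA_I$. So it has no $S$-torsion. The claim follows, for all $\beta$ at once.
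\medskip

Finally, let $A=\bA\otimes_Sk$ be a reduced fiber, and let $K$ and $R$ be as in (2). Choose $I$ such that $(\delta_i)_{i\in I}$ is a basis of the $R$-module spanned by $\delta_1,\dots,\delta_r$ in $\Der_k(K)$. The generic point $\fq$ lies over $U_I$, so $m_I\neq0$ in $K$. The resulting map $\bA[1/m_I]\to K$ sends $\bA_I$ into $R$. By Lemma \ref{lemma:generators} and (\ref{eq:expansion}), every element of $\HH_{A/k}$ acts on $K$ as an element of $\bigoplus_{\alpha\in\N^I}R\,\Psi_\alpha$. Its symbol is therefore an $R$-linear combination of the products $\prod_{i\in I}\gamma_{\alpha_i}(\delta_i)$. By (\ref{eq:symbol}), $[\psi]$ lies in $R\,(\bigwedge_{i\in I}\delta_i)^{q-1}$.
\end{proof}

A proper birational morphism is {\em small} if it has no exceptional divisor.

\begin{prop}\label{prop:small}
Let $p\geq p_0(n,b)$, and let $A$ be normal, of type $(n,b)$ and HS-generated. Let $Y\to X$ be the normalized blow-up of $\mathsf N$ on each component of $X$. Then $Y\to X$ is small. The tangent sheaf $T_Y$ is locally free and generated by $\Der_k(A)$, and its determinant is the ample sheaf $\mathsf N\OO_Y$.
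\end{prop}

\begin{proof}
The algebra $A$ is a product of domains, and we work on one factor $A_0$. We have $\CC_e(A_0)\subset\DD_{A/k}=\HH_{A/k}$. By Proposition \ref{prop:uniform}(2), every divisorial valuation $\nu$ centered on $A_0$ satisfies
$$\nu^{\log}(\sigma)\geq(q-1)\,\nu^{\log}(\mathsf N)\qquad\text{for all}\ q\ \text{and all}\ \sigma\in\LL_{q-1}(A_0).$$
By Lemma \ref{lemma:pole}, there is no exceptional divisor on $Y$.

Let $\delta_1,\dots,\delta_r$ generate $\Der_k(A)$. The open sets $Y_I$ where $\bigwedge_{i\in I}\delta_i$ generates $\mathsf N\OO_Y$ cover $Y$. By Cramer's rule, the sheaf $\sum_j\OO_Y\delta_j$ is free on $Y_I$, with basis $(\delta_i)_{i\in I}$. Since $Y\to X$ is small, this sheaf agrees with the reflexive sheaf $T_Y$ in codimension $1$. So the two are equal.
\end{proof}

\begin{thm}\label{thm:main}
Let $p\geq p_0(n,b)$, and let $A$ be a reduced $k$-algebra of type $(n,b)$. Assume that $A$ is Gorenstein, or normal and $\QQ$-Gorenstein, or normal of dimension $\leq3$. The following properties are equivalent:
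\begin{enumerate}
\item[(a)] $A$ is HS-generated.
\item[(b)] $\Der_k(A)$ is a projective $A$-module.
\item[(c)] $A$ is HS-smooth.
\item[(d)] $\upsilon:\dU_{A/k}\to\DD_{A/k}$ is an isomorphism, so that HS-modules over $A/k$ are the same as $\DD_{A/k}$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:uniform}(1) gives (b)$\Rightarrow$(c), \ref{nume:facts}(i) gives (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is clear.

Assume (a). To prove (b) we may suppose that $k$ is algebraically closed. By Corollary \ref{cor:R1}, $A$ is normal in all three cases. So it is enough to show that the morphism $Y\to X$ of Proposition \ref{prop:small} is an isomorphism. By Zariski's main theorem, it is enough that it contracts no curve. We argue on one component of $X$.

Suppose that $\LL_m(A)$ is invertible. The invertible sheaves $\LL_m(A)\OO_Y$ and $(\mathsf N\OO_Y)^m$ agree in codimension $1$, so they are equal. Thus an ample sheaf on $Y$ is pulled back from $X$, and no curve is contracted. If $\dim X\leq2$, no curve is contracted because $Y\to X$ is small.
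\medskip

There remains the case $\dim X=3$. Then $Y\to X$ contracts only finitely many curves. Suppose that $Z$ is one of them, with its reduced structure. Coherent sheaves $\FF$ on $Y$ have finite dimensional $H^1$ and no $H^2$. If $\EE$ is locally free and globally generated, then
\begin{equation}\label{eq:h1}
h^1(\EE\otimes\FF)\leq\rk(\EE)\,h^1(\FF).
\end{equation}
Indeed, $\rk(\EE)$ general sections give a map $\FF^{\oplus\rk(\EE)}\to\EE\otimes\FF$ whose cokernel has support finite over $X$. Such a map is surjective on $H^1$.

Choose integrals $\Psi^j$ of the $\delta_j$. Let $\EE_m$ be the sheaf which is free on $Y_I$ with basis the operators $\Psi_\alpha$, $\alpha\in\N^I$, $|\alpha|\leq m$. These descriptions glue, because by \ref{nume:facts}(ii) each of them gives all the operators of order $\leq m$ in codimension $1$. As $Y\to X$ is small, $H^0(Y,\EE_m)$ consists of the elements of $\DD_{A/k}$ of order $\leq m$. The sheaf $\EE_m$ is globally generated, and its graded pieces are the divided powers of $T_Y$. Hence
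$$\rk\EE_m=\binom{m+3}{3},\qquad\deg(\EE_m|_Z)=\binom{m+3}{4}\theta,\qquad\text{where}\ \theta=\deg(T_Y|_Z)>0.$$

Let $\Fr$ denote the absolute Frobenius. For an HS-derivation $\Phi$ and $P=\sum a_\alpha\Phi_\alpha$, with $a_\alpha\in K$, we have $P(f^p)=\sum a_{p\alpha}\Phi_\alpha(f)^p$. Put
$$\Ver(P)=\sum_\alpha a_{p\alpha}\otimes\Phi_\alpha\in\Fr^*\DD_{K/k}.$$
This depends only on $P$. Indeed, expanding the coefficients in a basis of $K$ over $K^p$ shows that an element $\sum a_i\otimes P_i$ is determined by the map $f\mapsto\sum a_iP_i(f)^p$. In the bases $\Psi_\alpha$ one sees that $\Ver:\EE_{pm}\to\Fr^*\EE_m$ is surjective, and that its kernel is locally free and globally generated. We apply (\ref{eq:h1}) to this kernel with $\FF=\OO_Y$, and to $\Fr^*\EE_m$ with $\FF$ the ideal of $Z$. It follows that the image of
\begin{equation}\label{eq:image}
H^0(Y,\EE_{pm})\longrightarrow H^0(Z,\Fr^*\EE_m|_Z)
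\end{equation}
has codimension $O(m^3)$. By Riemann--Roch, its dimension is at least $p\binom{m+3}{4}\theta-O(m^3)$.

On the other hand, by (a), every $P\in H^0(Y,\EE_{pm})$ has the form (\ref{eq:single}). The coefficients $a_\alpha\in A$ are constant on $Z$. So $\Ver(P)|_Z$ is the Frobenius pull-back of the section $\sum(a_{p\alpha}|_Z)^{1/p}\Phi_\alpha$ of $\EE_{m'}|_Z$, for some $m'\geq m$. This section lies in the subbundle $\EE_m|_Z$, because its pull-back lies in $\Fr^*\EE_m|_Z$ and $Z$ is reduced. So the image of (\ref{eq:image}) has dimension at most
$$h^0(Z,\EE_m|_Z)=\binom{m+3}{4}\theta+O(m^3).$$
For large $m$ the two estimates are incompatible.
\end{proof}

\begin{cor}\label{cor:main}
After enlarging $p_0(n,b)$, the following holds. Let $p\geq p_0(n,b)$, and let $A$ be a reduced HS-generated $k$-algebra of type $(n,b)$. Then $A$ is smooth in each of these cases:
\begin{enumerate}
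\item[(1)] $A$ is a local complete intersection.
\item[(2)] $A$ is normal, its singular locus has codimension $\geq3$, and it is $\QQ$-Gorenstein or of dimension $3$.
\item[(3)] $A$ is normal and $\QQ$-Gorenstein, and its equations are homogeneous for some positive weights of the variables.
\end{enumerate}
\end{cor}

\begin{proof}
In each case $A$ is normal and $\Der_k(A)$ is projective, by Corollary \ref{cor:R1} and Theorem \ref{thm:main}. In characteristic $0$, a normal variety with locally free tangent sheaf is smooth if it is a local complete intersection \cite{Ka}, if its singular locus has codimension $\geq3$ \cite{Fl}, or if its equations are homogeneous for positive weights \cite{Ho}.

Consider the universal family $\bA$ over $S$ from the proof of Proposition \ref{prop:uniform}. Let $\Sigma\subset\Spec S$ be the set of points whose geometric fiber is normal and singular, has a projective module of derivations, and satisfies one of these three conditions. This set is constructible. To see it, stratify $\Spec S$ so that $\bA$ and $\Der_S(\bA)$ are flat and the latter commutes with base change, and apply \cite[\S9]{EGA} and Chevalley's theorem. The third condition only depends on which coefficients vanish. Since $\Sigma$ has no point of characteristic $0$, its image in $\Spec\ZZ$ is finite.
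\end{proof}

\begin{nota}\label{nota:sharp}
The bound in Theorem \ref{thm:main} must depend on the degrees. The hypersurface $k[x,y,z]/(xy-z^p)$ has a free module of derivations \cite{Li}, but it is $F$-pure and singular, so it is not HS-generated by Theorem \ref{thm:Fpure}. Also, smoothness cannot be added to the equivalent properties, since almost all reductions of the surface in \cite{OA} are singular and satisfy (b). We do not know whether (a) implies (b) for every normal algebra in every characteristic.
\end{nota}

\end{document}
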